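\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sq}{\mathord{/\!\!/}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\sP}{\mathsf{sP}}
\newcommand{\sL}{\mathsf{sL}}
\newcommand{\fl}{\mathsf{fl}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\red}{\mathrm{red}}
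\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\K}{\mathrm{K}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sPar}{sPar}
\DeclareMathOperator{\sTr}{sTr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Super holonomy as a complete invariant]{Super holonomy on loop stacks as a complete invariant of equivariant superconnections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the supertrace of super holonomy around all super loops in a quotient stack determines an equivariant superconnection up to semisimplification, and we characterize the functions that arise this way. For compact groups and manifolds, this describes integral equivariant K-theory by functions on a super loop stack.
\end{abstract}

\maketitle

\section{Introduction}

Consider a compact Lie group $G$ and a vector bundle $V$ with invariant connection on a $G$-manifold $M$. If $M$ is a point then $V$ is a representation. It is determined by its character, and characters can be recognized among class functions by the trace identities of Frobenius. For general $M$, the usual substitute for the character is the \emph{bouquet of Chern characters} of Duflo--Vergne~\cite{DV} and Block--Getzler~\cite{BG}. This consists of an equivariant form on each fixed point set $M^g$, and it represents the image of $[V]$ under
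\[
\K_G(M)\to \K_G(M)\otimes\C .
\]
The bouquet is far from determining $V$. Already for trivial $G$ it takes the same value on all flat bundles of a given rank, and it misses torsion in K-theory.

Berwick-Evans and Han \cite[Theorem~1.1]{BEH} identified the bouquet with the trace of super holonomy around the \emph{constant} super loops in the stack $M\sq G$, leaving the nonconstant loops for later work. In the absence of a group, super holonomy around all loops gives the Bismut--Chern character \cite{Bismut,Han}, and Dumitrescu \cite{Dum08,Dum12} defined super parallel transport for Quillen superconnections. Stoffel~\cite{Stoffel} treats connections on orbifolds. Dai and Han~\cite{DH} construct a circle-equivariant twisted Bismut--Chern character on the free loop space of $M$, and note that it extends to compact groups in the Cartan model. Each of these constructions passes from a bundle to a function on a loop space. Our aim is to reverse the passage: we determine exactly what super holonomy on $M\sq G$ remembers, and exactly which functions occur.

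From now on $G$ is an arbitrary Lie group acting on a manifold $M$. We assume that $M/G$ is connected; otherwise one treats its components separately. An \emph{equivariant superconnection} $(V,\A)$ is a finite rank $\Z/2$-graded complex $G$-vector bundle with an invariant superconnection~\cite{Quillen}, which may have components of every form degree. These form an abelian category of finite length (\S\ref{sec:par}). Let $\sL(M\sq G)$ be the stack of equivariant super loops of all super lengths and both spin structures (\S\ref{sec:stack}). Super loops that are allowed to have corners are called \emph{broken}. Since broken loops can be composed, the Frobenius identity of degree $n$ makes sense for a function of them, and we call a solution a \emph{pseudocharacter} of degree $n$ (Definition~\ref{def:pseudo}).

\begin{thm}\label{thm:main}
The supertrace of super holonomy assigns to each equivariant superconnection a function $Z(V,\A)$ on $\sL(M\sq G)$ with the following properties.
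\begin{enumerate}
\item On periodic loops of length $1$ it is a $(d+\iota)$-closed even form on each twisted loop space $\mathcal{L}_gM$, $g\in G$. On the constant super loop of length $\ell$ given by $h\in G$, an $\Ad_h$-fixed $a\in\mathfrak{g}$ and an $h$-fixed point of $\Pi TM$, it is the bouquet
\[
\sTr\big(h\cdot\exp(\ell(\mu(a)-\A^2))\big),
\]
where $\mu$ is the moment of $\A$.
\item We have $Z(V,\A)=Z(W,\B)$ if and only if $(V,\A)$ and $(W,\B)$ have the same composition factors, counted with multiplicity.
\item A function on $\sL(M\sq G)$ equals $Z(V,\A)$ for some $(V,\A)$ of total rank $n$ if and only if it extends to a pseudocharacter of degree $n$. The extension is unique.
\end{enumerate}
Hence $Z$ is a bijection from isomorphism classes of semisimple equivariant superconnections of total rank $n$ onto pseudocharacters of degree $n$.
\end{thm}

For $G$ compact, $\A$ an ordinary connection and $\ell=1$, the statement about constant loops is the theorem of Berwick-Evans and Han, up to a sign convention (Remark~\ref{rmk:sign}). Part~(1) combines known constructions, and the substance of the theorem lies in (2) and~(3). In particular, a unitary equivariant superconnection is determined up to isomorphism by $Z$ (Remark~\ref{rmk:unitary}).

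Parts (2) and (3) have classical ancestors for ordinary connections without a group action. Giles~\cite{Giles} reconstructs holonomy matrices from Wilson loops satisfying the Mandelstam identities, and Barrett~\cite{Barrett} and Schreiber--Waldorf~\cite{SW} reconstruct a connection from its holonomy. Ferreiro P\'erez~\cite{FP} classifies equivariant $U(1)$-bundles with connection by equivariant holonomy. Tradler--Wilson--Zeinalian~\cite{TWZ} show that the Bismut--Chern form sees more than the Chern form but less than the isomorphism class. On the super side, Dumitrescu~\cite{Dum10} recovers an ordinary connection from reparametrization invariant super parallel transport, and Berwick-Evans \cite{BE15,BE23} extracts a superconnection from a representation of the constant super paths when $G$ is finite or trivial. These results on super paths start from the transport operators. Theorem~\ref{thm:main} starts from a scalar function, and presupposes no bundle, no reparametrization invariance and no inverses for paths of positive length.

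In the program of Stolz and Teichner~\cite{ST}, $Z(V,\A)$ plays the role of the partition function of a gauged $1|1$-dimensional Euclidean field theory, and concordance classes of such theories are expected to give equivariant K-theory. Theorem~\ref{thm:main} shows that in finite rank the partition functions already suffice, integrally. Let $\cZ_G(M)$ be the set of restrictions of pseudocharacters to the periodic super loops. Call two elements \emph{concordant} if they are the restrictions to $M\times\{0\}$ and $M\times\{1\}$ of an element of $\cZ_G(M\times\R)$.

\begin{cor}\label{cor:K}
Let $G$ and $M$ be compact. Then $\cZ_G(M)$ is a ring of functions, and $Z(V,\A)\mapsto[V^+]-[V^-]$ induces a well-defined ring isomorphism
\[
\cZ_G(M)/\mathrm{concordance}\;\cong\;\K_G(M).
\]
\end{cor}

Under this isomorphism, the equivariant Chern character is restriction to constant loops.

\section{Super parallel transport and broken super paths}

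This section sets up super parallel transport as a representation of a category of paths in $M\sq G$. Our conventions for supermanifolds are those of~\cite{DM}, and $C^\infty(S)$ denotes complex-valued functions. We write $\Lambda$ for a Grassmann algebra $C^\infty(\R^{0|N})$, and call a map out of $\R^{0|N}$ a \emph{$\Lambda$-point}. A function on a supermanifold is determined by its pullbacks to all $\Lambda$-points. For $x\in M(S)$ we put $V_x=\Gamma(S,x^*V)$.

\subsection{Isometries of $\R^{1|1}$}

The super Lie group $\E^{1|1}$ is $\R^{1|1}$ with the product $(t,\theta)(s,\eta)=(t+s+\theta\eta,\theta+\eta)$. The vector field $D=\partial_\theta+\theta\partial_t$ satisfies $D^2=\partial_t$, so a function on $S\times\R^{1|1}$ killed by $D$ is pulled back from $S$. We also have
\begin{equation}\label{eq:taylor}
f\big((0,\eta)(t,\theta)\big)=f(t,\theta)+\eta\,(Df)(t,\theta).
\end{equation}
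For $L=(\ell,\lambda)\in\R^{1|1}(S)$, the right translation $\tau_L(z)=zL$ preserves $D$. The \emph{flip} $\fl(t,\theta)=(t,-\theta)$ is a group automorphism that sends $D$ to $-D$. An \emph{isometry} of $S\times\R^{1|1}$ is a map $\tau_L\circ\fl^\kappa$ with $\kappa\in\Z/2$.

\subsection{Super parallel transport along a superconnection}\label{sec:par}

Write $\A=\sum_k\A_k$, where $\A_1=\nabla$ is a connection preserving the grading and $\A_k\in\Omega^k(M;\End V)$ has odd total parity for $k\neq1$. Let $\varepsilon$ be the grading operator of $V=V^+\oplus V^-$. A \emph{morphism} of equivariant superconnections is an even equivariant bundle map that intertwines the superconnections. A morphism is $\nabla$-parallel and $G$ acts transitively on $\pi_0M$, so it has constant rank. We therefore get an abelian category of finite length. Its subobjects are the graded, $G$-invariant, $\nabla$-parallel subbundles preserved by all $\A_k$ with $k\ne1$.

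Let $X\colon S\times\R^{1|1}\to M$ be a map, written $X=x+\theta\psi$ in local coordinates. For a form $\omega$ on $M$, let $\omega(X)$ be the function obtained by substituting $X^i$ for the coordinates and $DX^i$ for their differentials. It is independent of the coordinates, and we denote its restriction to $\theta=0$ by $\omega(x,\psi)$. The chain rule gives
\begin{equation}\label{eq:chain}
D(\omega(X))=(d\omega+\iota_{\dot X}\omega)(X),\qquad \dot X=\partial_tX .
\end{equation}
If $\A=d+A$ in a graded local trivialization, then \eqref{eq:chain} for $0$-forms shows that the operators $D+A(X)$ glue to an operator $\A_X$ on sections of $X^*V$. As in \cite{Dum08}, a section $s$ is \emph{super parallel} if $\A_Xs=0$.

\begin{prop}\label{prop:ODE}
A section $s=s_0+\theta s_1$ is super parallel if and only if, in local trivializations,
\begin{equation}\label{eq:ODE}
s_1=-A(x,\psi)\,s_0,\qquad \dot s_0=-(\iota_{\dot x}A+\A^2)(x,\psi)\,s_0 .
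\end{equation}
Each element of $V_{X(0)}$ extends uniquely to a super parallel section.
\end{prop}

\begin{proof}
A section $u$ vanishes if and only if $u$ and $\A_Xu$ vanish at $\theta=0$. Apply this to $u=\A_Xs$, using that \eqref{eq:chain} gives
\[
\A_X^2=\partial_t+(\iota_{\dot X}A+dA+A^2)(X).
\]
This yields \eqref{eq:ODE}. After expanding in the odd coordinates of $S$, the equation for $s_0$ is a linear ordinary differential equation with smooth parameters, so it has unique global solutions.
\end{proof}

For $L\in\R^{1|1}(S)$ we obtain an even $C^\infty(S)$-linear isomorphism
\[
\sPar(X,L)\colon V_{X(0)}\to V_{X(L)},\qquad s(0)\mapsto s(L),
\]
natural in $S$. Super parallel sections have three symmetries. If $s$ is super parallel along $X$ and $g\in G(S)$, then
\begin{equation}\label{eq:sym}
\tau_L^*s,\quad \varepsilon\,\fl^*s,\quad g\cdot s\qquad\text{are super parallel along}\qquad X\circ\tau_L,\quad X\circ\fl,\quad g\cdot X .
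\end{equation}
The first holds because $\tau_L$ preserves $D$, and the third because $\A$ is invariant and $Dg=0$. For the second, $A$ is odd, so $A(X\circ\fl)\,\varepsilon=-\varepsilon\,\fl^*(A(X))$, while $D\,\fl^*=-\fl^*D$.

\subsection{Broken equivariant super paths}

\begin{defn}\label{def:paths}
The category $\sP(S)$ of \emph{$S$-families of broken super paths in $M\sq G$} has objects $M(S)$. Its morphisms are generated by
\[
(X,L)\colon X(0)\to X(L),\qquad g\colon x\to g\cdot x,\qquad \varepsilon\colon x\to x,
\]
where $X\colon S\times\R^{1|1}\to M$, the \emph{length} $L=(\ell,\lambda)\in\R^{1|1}(S)$ has $\ell_\red\ge0$, and $g\in G(S)$. The relations are:
\begin{enumerate}
\item[(P1)] $(X,0)=\id$ and $(X\circ\tau_L,L')\,(X,L)=(X,L'L)$;
\item[(P2)] $(X,(0,\lambda))=(X',(0,\lambda))$ if $X$ and $X'$ agree on the slice $t=0$;
\item[(P3)] the morphisms $g$ compose as in $G(S)$, the unit gives the identity, and $g\,(X,L)=(g\cdot X,L)\,g$;
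\item[(P4)] $\varepsilon^2=\id$, $\varepsilon g=g\varepsilon$ and $\varepsilon\,(X,L)=(X\circ\fl,\fl(L))\,\varepsilon$.
\end{enumerate}
A \emph{broken super loop} is an endomorphism in $\sP(S)$.
\end{defn}

Relation (P2) expresses that an interval of length $(0,\lambda)$ lies inside the slice $t=0$. The categories $\sP(S)$ pull back along maps of supermanifolds, and we write $\sP(\Lambda)$ when $S=\R^{0|N}$.

Let $\sigma$ be the automorphism of $S$ that acts by $-1$ on odd functions. Any map from a supermanifold to an ordinary manifold is invariant under this automorphism, and on $S\times\R^{1|1}$ the automorphism is $\sigma\times\fl$. So $\sigma^*$ fixes objects and elements of $G(S)$, and sends $(X,L)$ to $(X\circ\fl,\fl(L))$. By (P4),
\begin{equation}\label{eq:spinstat}
\varepsilon\gamma\varepsilon=\sigma^*\gamma\qquad\text{for every morphism }\gamma\text{ of }\sP(S).
\end{equation}

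\begin{defn}
A \emph{class function} assigns an even function $Z(\gamma)\in C^\infty(S)$ to each $S$-family $\gamma$ of broken super loops, naturally in $S$, so that $Z(\alpha\beta)=Z(\beta\alpha)$ for all $\alpha\colon x\to y$ and $\beta\colon y\to x$.
\end{defn}

\begin{prop}\label{prop:functor}
Super parallel transport, the $G$-action and the grading operator define a functor $\sPar$ on $\sP(S)$, natural in $S$. The class function
\[
Z(V,\A)(\gamma):=\sTr(\sPar(\gamma))
\]
is additive in short exact sequences and multiplicative for tensor products.
\end{prop}

\begin{proof}
Relations (P1), (P3) and (P4) hold by \eqref{eq:sym}. By \eqref{eq:ODE} we have $\sPar(X,(0,\lambda))=1-\lambda A(x(0),\psi(0))$, which gives (P2). Transport preserves a subobject and induces the transport of the quotient. Tensor products of super parallel sections are super parallel. The claims now follow from the corresponding properties of the supertrace.
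\end{proof}

\section{Equivariant super loops and the equivariant Bismut--Chern character}

We now turn to smooth loops. Our definition is that of \cite[\S4.1]{BEH}, except that the length and the spin structure of the circle are allowed to vary.

\subsection{The super loop stack}\label{sec:stack}

Given $L\in\R^{1|1}(S)$ with $\ell_\red>0$ and $\kappa\in\Z/2$, set $\delta=\tau_L\circ\fl^\kappa$. The quotient $C=(S\times\R^{1|1})/\delta^{\Z}$ is a family of super circles, called \emph{periodic} if $\kappa=0$ and \emph{antiperiodic} if $\kappa=1$.

\begin{defn}
An $S$-family of \emph{equivariant super loops} consists, locally in $S$, of a family of super circles $C$, a principal $G$-bundle $P\to C$ with a fiberwise connection, and an equivariant map $\phi\colon P\to M$. An isomorphism is a bundle isomorphism that preserves the connections and the maps to $M$, and covers the map of circles induced by an isometry $I$ with $I\delta'=\delta I$. We denote the resulting stack by $\sL(M\sq G)$.
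\end{defn}

A function on this stack is a natural assignment of an element of $C^\infty(S)$ to each $S$-family that is invariant under isomorphisms. Let $\tilde P$ be the pullback of $P$ to $S\times\R^{1|1}$, and let $\tilde D$ be the horizontal lift of $D$. Call a section $\nu$ of $\tilde P$ \emph{horizontal} if $D\nu^*=\nu^*\tilde D$.

\begin{lem}\label{lem:gauge}
Locally in $S$, horizontal sections exist and are unique up to the action of $G(S)$. A horizontal section $\nu$ determines $X=\phi\circ\nu$ and $g\in G(S)$ with
\begin{equation}\label{eq:twisted}
g\cdot(X\circ\delta)=X .
\end{equation}
Changing $\nu$ by $k\in G(S)$ replaces $(X,g)$ by $(k\cdot X,kgk^{-1})$. Every solution of \eqref{eq:twisted} arises in this way.
\end{lem}

\begin{proof}
The even vector field $\tilde D^2$ is a $G$-invariant lift of $\partial_t$, hence complete. Locally in $S$ there is a section $b$ of $\tilde P$ over $S\times\{0\}$, and then
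\[
\nu^*f=b^*\big((1+\theta\tilde D)e^{t\tilde D^2}f\big)
\]
defines a horizontal section. In the trivialization given by $\nu$ we have $\tilde D=D$. So any other horizontal section differs from $\nu$ by a $G$-valued function killed by $D$, that is, by an element of $G(S)$. Since $\delta$ preserves $D$ up to sign, $\nu\circ\delta$ is again horizontal, and $\nu=g\cdot(\nu\circ\delta)$ as maps to $P$ for a unique $g\in G(S)$. This gives \eqref{eq:twisted} and the transformation rule. For the last claim, use $g$ to descend the trivial bundle with its trivial connection to $C$.
\end{proof}

\subsection{Super holonomy}

By \eqref{eq:twisted}, a horizontal section determines a broken super loop $g\,\varepsilon^\kappa(X,L)$ based at $X(0)$. Its transport is the \emph{super holonomy}. We say that a class function \emph{extends} a function on $\sL(M\sq G)$ if the two agree on all loops obtained in this way.

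\begin{prop}\label{prop:stack}
The supertrace of $\sPar(g\,\varepsilon^\kappa(X,L))$ is a function on $\sL(M\sq G)$. We again denote it by $Z(V,\A)$.
\end{prop}

\begin{proof}
For an isometry $I=\tau_K\circ\fl^j$ put $I^\sharp s=\varepsilon^jI^*s$, so that $(IJ)^\sharp=J^\sharp I^\sharp$. By \eqref{eq:sym} and \eqref{eq:twisted}, $g\,\delta^\sharp$ is an automorphism of the module of super parallel sections along $X$. Evaluation at $0$ identifies it with the super holonomy. Given two isomorphic loops with arbitrary horizontal sections, Lemma~\ref{lem:gauge} provides, locally in $S$, an isometry $I$ and $k\in G(S)$ with
\[
I\delta'=\delta I,\qquad X'=k\cdot(X\circ I),\qquad g'=kgk^{-1}.
\]
Then $kI^\sharp$ conjugates $g\,\delta^\sharp$ to $g'\delta'^\sharp$, so the supertraces agree. In particular, the locally defined functions glue over $S$.
\end{proof}

\subsection{Twisted loops and constant loops}

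For $g\in G$, let $\mathcal{L}_gM$ be the space of smooth paths $x\colon\R\to M$ with $g\cdot x(t+1)=x(t)$, and let $\iota$ be contraction with the vector field $\dot x$ on it. The solutions $X=x+\theta\psi$ of \eqref{eq:twisted} with $L=(1,0)$ and $\kappa=0$ are the $S$-points of $\Pi T\mathcal{L}_gM$. A natural function of them is a differential form on $\mathcal{L}_gM$, possibly with components in infinitely many degrees.

\begin{prop}\label{prop:BCh}
The even form on $\mathcal{L}_gM$ defined by $Z(V,\A)$ is $(d+\iota)$-closed.
\end{prop}

\begin{proof}
The isometry $\tau_{(0,\eta)}$ commutes with $\delta=\tau_{(1,0)}$, and
\[
X\circ\tau_{(0,\eta)}=(x+\eta\psi)+\theta(\psi+\eta\dot x).
\]
The odd vector field $x\mapsto\psi$, $\psi\mapsto\dot x$ is $d+\iota$. It kills $Z(V,\A)$ by Proposition~\ref{prop:stack}.
\end{proof}

For trivial $G$ and an ordinary connection, \eqref{eq:ODE} is the equation defining the Bismut--Chern form, up to sign conventions; see \cite{Bismut,Han}. So these forms constitute an equivariant Bismut--Chern character.

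For $a\in\mathfrak{g}$, let $\iota_a$ be contraction with the vector field $\frac{d}{dt}|_{0}\,e^{-ta}\cdot x$ on $M$. Let $\Lie_a$ be the infinitesimal action of $a$ on $\Omega^\bullet(M;V)$. The \emph{moment} of $\A$ is the endomorphism-valued form $\mu(a)=\Lie_a-[\iota_a,\A]$; see \cite[\S7.1]{BGV}.

\begin{prop}\label{prop:const}
Let $a\in\mathfrak{g}(S)$ and $\xi\colon S\times\R^{0|1}\to M$, and put $X=e^{-ta}\cdot\xi$. Then
\[
e^{\ell a}\circ\sPar(X,(\ell,0))=\exp\big(\ell(\mu(a)-\A^2)\big),
\]
where the form on the right is evaluated at $\xi\in\Pi TM(S)$.
\end{prop}

\begin{proof}
For $s$ super parallel along $X$, put $u(t)=e^{ta}\cdot s_0(t)\in V_{\xi(0)}$. In a trivialization, let $r(a)$ be the derivative at $t=0$ of the matrix of $e^{ta}\colon V_{e^{-ta}x}\to V_x$. Then $\Lie_a=[\iota_a,d]+r(a)$, so $\mu(a)=r(a)-\iota_aA$. By \eqref{eq:ODE},
\[
\dot u(0)=(r(a)-\iota_aA-\A^2)\,u(0)=(\mu(a)-\A^2)\,u(0).
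\]
The section $e^{t_0a}\cdot\tau_{(t_0,0)}^*s$ is again super parallel along $X$, and its associated function is $u(t+t_0)$. So the same equation holds at every time.
\end{proof}

Suppose that $h\in G(S)$ fixes $a$ and $\xi$. Then $X=e^{-ta}\cdot\xi$ and $g=he^{\ell a}$ solve \eqref{eq:twisted} with $L=(\ell,0)$ and $\kappa=0$. For $\ell=1$ this is the horizontal form of the constant equivariant super loop $(h,a,\xi)$ of \cite[\S4.2]{BEH}. On it,
\begin{equation}\label{eq:bouquet}
Z(V,\A)=\sTr\big(h\cdot\exp(\ell(\mu(a)-\A^2))\big).
\end{equation}

\begin{rmk}\label{rmk:sign}
In terms of the equivariant curvature $F(a)=\A^2+\mu(a)$, the exponent in \eqref{eq:bouquet} is $-\ell F(-a)$. For an ordinary connection and $\ell=1$, multiplying $2k$-forms by $(-1)^k$ turns \eqref{eq:bouquet} into the expression $\Tr(h\cdot e^{F(a)})$ used in \cite{BEH}. In the same way, composing Proposition~\ref{prop:const} with an arbitrary $h\in G$ gives their section ${\rm sPar}_G(V,\nabla)$.
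\end{rmk}

\section{Super holonomy determines the composition factors}

Fix $x_0\in M$. We show that the super holonomies of smooth loops through $x_0$ detect every component of $\A$ at every point of $M$.

\subsection{The holonomy algebra}

Call a path $(X,L)$ in $\sP(\Lambda)$ \emph{sitting} if $\ell_\red>0$ and, for some $c>0$, the map $X$ is constant at an ordinary point of $M$ on each of the regions $t<c$ and $t>\ell_\red-c$. A \emph{sitting loop} is an endomorphism $g\,\varepsilon^\kappa(X,L)$ of $x_0$ with $g\in G$ and $(X,L)$ sitting.

The transport along $(X,L)$ only depends on $X$ near $0\le t\le\ell_\red$. For a sitting loop, this part of $X$ extends to a solution of \eqref{eq:twisted}. So the transport along a sitting loop is the super holonomy of a point of $\sL(M\sq G)$. Likewise, if $(X',L')$ is a sitting path that starts where the sitting path $(X,L)$ ends, then $X$ and $X'\circ\tau_L^{-1}$ glue to a sitting path of length $L'L$, whose transport is the composite. Together with (P3) and (P4), this shows that transports along sitting loops are closed under composition.

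\begin{defn}
The \emph{holonomy algebra} $B(V)\subset\End(V_{x_0})$ is the span of the coefficients of the elements $\sPar(\gamma)\in\Lambda\otimes\End(V_{x_0})$, as $\gamma$ runs over sitting loops and $\Lambda$ over Grassmann algebras.
\end{defn}

Composing a loop over $\Lambda$ with a loop over $\Lambda'$ gives a loop over $\Lambda\otimes\Lambda'$, whose coefficients are, up to sign, all products of coefficients. So $B(V)$ is closed under multiplication. It is finite-dimensional, hence closed under limits. Constant loops of length $(\ell,0)$ with $\ell\to0$ show that it contains $1$ and $\varepsilon$.

\begin{lem}\label{lem:sub}
Taking the fiber at $x_0$ is an inclusion-preserving bijection from subobjects of $(V,\A)$ to $B(V)$-submodules of $V_{x_0}$, and so is its inverse.
\end{lem}

\begin{proof}
Subobjects are preserved by transport, so their fibers are submodules. Inclusions between subobjects can be tested at $x_0$, because subobjects are $G$-invariant and $\nabla$-parallel. It remains to extend a submodule $E'\subset V_{x_0}$ to a subobject.

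We use fast paths. Let $\bar X=\bar x(r)+\theta\bar\psi(r)$ be a sitting path of length $(1,0)$. By \eqref{eq:ODE}, as $\ell\to0$ the transport along $(\bar X(t/\ell,\theta),(\ell,0))$ converges to the value at $r=1$ of the solution of
\begin{equation}\label{eq:fast}
U'=-(\iota_{\bar x'}A)(\bar x,\bar\psi)\,U,\qquad U(0)=1 .
\end{equation}
This is invariant under reparametrization. It is $\nabla$-parallel transport if $\bar x$ is an ordinary path and $\bar\psi=0$, and it is the identity if $\bar x$ is constant.

\emph{The connection.} Since $\varepsilon\in B(V)$, the subspace $E'$ is graded. By \eqref{eq:fast}, it is preserved by $\nabla$-parallel transport from $x_0$ to $g^{-1}x_0$ followed by $g$, for any $g\in G$ and any smooth path. As $G$ is transitive on $\pi_0M$, transporting and translating $E'$ gives a well-defined graded, $G$-invariant, $\nabla$-parallel subbundle $V'$.

By $G$-invariance, it suffices to show that each $\A_k$ with $k\neq 1$ preserves $V'_y$ for $y$ in the component of $x_0$. Take any sitting path from $y$ to $y$. Precede it by a fast ordinary path from $x_0$ to $y$, follow it by the reverse path, and pass to the limit. This shows that its transport preserves $\Lambda\otimes V'_y$.

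\emph{The $0$-form.} The constant path at $y$ of length $(\ell,\lambda)$ has transport
\[
(1-\lambda\A_0(y))\,e^{-\ell\A_0(y)^2}.
\]
Taking the coefficient of $\lambda$ and letting $\ell\to0$ shows that $\A_0(y)$ preserves $V'_y$.

\emph{The higher forms.} Choose a chart $\R^m$ and a trivialization near $y$. Let $v\in\R^m$, and let $\eta=(\eta_1,\dots,\eta_m)$ be the generators of $\Lambda$. For small $r$, consider the fast path from $y$ to $y$ that does the following in turn:
\begin{enumerate}
\item it changes $\bar\psi$ from $0$ to $\eta$, with $\bar x=y$;
\item it moves $\bar x$ along the segment from $y$ to $y+rv$, with $\bar\psi=\eta$;
\item it changes $\bar\psi$ back to $0$, with $\bar x=y+rv$;
\item it moves $\bar x$ back along the segment, with $\bar\psi=0$.
\end{enumerate}
Its limiting transport is $U_0(r)^{-1}U_\eta(r)$, where $U_\psi'=-(\iota_vA)(y+rv,\psi)U_\psi$ and $U_\psi(0)=1$. This operator preserves $\Lambda\otimes V'_y$, and hence so does its derivative at $r=0$, which is
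\[
(\iota_vA)(y,0)-(\iota_vA)(y,\eta)=-\sum_{k\ge2}(\iota_v\A_k)(y,\eta).
\]
As $v$ varies, the coefficients of the monomials in $\eta$ include, up to sign, all components of $\A_k(y)$ for all $k\ge2$. So $V'$ is a subobject.
\end{proof}

\subsection{Comparing two superconnections}

\begin{prop}\label{prop:complete}
If $Z(V,\A)=Z(W,\B)$ on $\sL(M\sq G)$, then $(V,\A)$ and $(W,\B)$ have the same composition factors, counted with multiplicity.
\end{prop}

\begin{proof}
The algebra $B=B(V\oplus W)$ acts on $V_{x_0}$ and on $W_{x_0}$. By hypothesis, each element of $B$ has the same supertrace on the two modules. Since $\varepsilon\in B$, the ordinary traces agree as well. So the two $B$-modules have the same composition factors (Appendix~\ref{app}).

Choose composition series of $V$ and $W$. By Lemma~\ref{lem:sub} for $V\oplus W$, their fibers at $x_0$ are composition series of $B$-modules. We can therefore match the factors $V''/V'$ with the factors $W''/W'$ so that there are $B$-module isomorphisms $f$ between the fibers of matched factors. The preimage in $V''_{x_0}\oplus W''_{x_0}$ of the graph of $f$ is a submodule. By Lemma~\ref{lem:sub} it is the fiber of a subobject $N$ with $V'\oplus W'\subset N\subset V''\oplus W''$. The two projections from $N/(V'\oplus W')$ to $V''/V'$ and $W''/W'$ are morphisms that are invertible at $x_0$, and hence everywhere. So matched factors are isomorphic.
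\end{proof}

\begin{rmk}\label{rmk:unitary}
Call $(V,\A)$ \emph{unitary} if $V$ has a $G$-invariant, $\nabla$-parallel Hermitian metric with $V^+\perp V^-$, for which each $\A_k$ with $k\ne1$ takes Hermitian or skew-Hermitian values. The orthogonal complement of a subobject is then a subobject, so $(V,\A)$ is semisimple. Hence two unitary equivariant superconnections with the same function $Z$ are isomorphic.
\end{rmk}

\begin{ex}
Let $G$ and $M$ be trivial, $V=\C^{1|1}$ and $\A=\left(\begin{smallmatrix}0&c\\c&0\end{smallmatrix}\right)$ with $c\neq0$. This object is simple, and $c^2$ is an isomorphism invariant. The function $Z$ is $0$ on periodic loops and $2e^{-\ell c^2}$ on antiperiodic ones. So Proposition~\ref{prop:complete} fails if we use only the periodic spin structure, or only a single length.
\end{ex}

\section{Reconstructing a superconnection from a pseudocharacter}

The plan is to apply the algebraic theory of pseudocharacters at each point of $M$, and then to assemble the resulting representations into a bundle. Super holonomies are matrices over Grassmann algebras, and these do not satisfy the Frobenius identity in general. So we first pass to their coefficients.

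\subsection{Pseudocharacters on broken super loops}

For ordinary points $x,y\in M$, let $\cD(x,y)$ be the complex vector space generated by symbols $\chi(\gamma)$. Here $\gamma\colon x\to y$ is a morphism in some $\sP(\Lambda)$, and $\chi\colon\Lambda\to\C$ is linear. We require the symbol to be linear in $\chi$, and we impose $\chi(f^*\gamma)=(\chi\circ f^*)(\gamma)$ for all maps $f\colon\R^{0|N'}\to\R^{0|N}$. The parity of $\chi$ grades $\cD(x,y)$. If $\eta_I$ is the monomial basis of $\Lambda$ and $\chi_I$ is the dual basis, then
\[
[\gamma]:=\sum_I\eta_I\otimes\chi_I(\gamma)\in(\Lambda\otimes\cD(x,y))^\ev
\]
is natural in $\Lambda$. For composable $\gamma$ over $\Lambda$ and $\gamma'$ over $\Lambda'$, form $\gamma\gamma'$ over $\Lambda\otimes\Lambda'$ and set
\[
\chi(\gamma)\,\chi'(\gamma')=(-1)^{|\chi||\chi'|}(\chi\otimes\chi')(\gamma\gamma'),
\]
where $\chi\otimes\chi'$ sends $\eta_I\eta'_J$ to $\chi(\eta_I)\chi'(\eta'_J)$. This respects the relations. It says exactly that
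\[
[\gamma\gamma']=[\gamma][\gamma']
\]
with the Koszul sign rule, and by pulling back along the diagonal the same identity holds for two paths over the same $\Lambda$. Associativity follows, so $\cD$ is a $\Z/2$-graded linear category with objects the points of $M$. We regard morphisms of $\sP(\pt)$ as even morphisms of $\cD$. By \eqref{eq:spinstat},
\begin{equation}\label{eq:parity}
\varepsilon a\varepsilon=(-1)^{|a|}a .
\end{equation}

A class function $Z$ induces even linear functionals on the algebras $\cD(x,x)$, by $Z(\chi(\gamma))=\chi(Z(\gamma))$. They satisfy $(\id\otimes Z)[\gamma]=Z(\gamma)$ and $Z(ab)=(-1)^{|a||b|}Z(ba)$. Put
\[
T(a):=Z(\varepsilon a).
\]
The sign in \eqref{eq:parity} cancels the Koszul sign, so $T(ab)=T(ba)$ for all $a\in\cD(y,x)$ and $b\in\cD(x,y)$.

\begin{defn}\label{def:pseudo}
A class function $Z$ is a \emph{pseudocharacter of degree $n$} if, for every $x\in M$, we have $T(1_x)=n$ and $T$ satisfies the Frobenius identity \eqref{eq:frob} of degree $n$ on $\cD(x,x)$.
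\end{defn}

\begin{ex}\label{ex:necessary}
If $V$ has total rank $n$, then $\chi(\gamma)\mapsto(\chi\otimes\id)\sPar(\gamma)$ is an $n$-dimensional representation of $\cD(x,x)$ on $V_x$. For $Z=Z(V,\A)$ its ordinary trace is $T$. So $Z(V,\A)$ is a pseudocharacter of degree $n$.
\end{ex}

For the next two subsections, fix a pseudocharacter $Z$ of degree $n$. As usual for a category with a trace (compare \cite{IKO}), the spaces
\[
\cN(x,y)=\{a\in\cD(x,y)\mid T(ba)=0\text{ for all }b\in\cD(y,x)\}
\]
form a graded two-sided ideal, and $Z$ and $T$ descend to $\cC=\cD/\cN$. By Theorem~\ref{thm:pseudo}, the algebra $R_x=\cC(x,x)$ has a faithful $n$-dimensional representation with trace $T$. In particular it is finite-dimensional. From now on, $[\gamma]$ denotes the image in $\Lambda\otimes\cC$.

\subsection{Local frames}

The first lemma turns the smoothness of $Z$ into the smoothness of these representations.

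\begin{lem}\label{lem:smooth}
Let $\gamma$ be an $S$-family of broken super loops based at an ordinary point $x$. There is a unique $\langle\gamma\rangle\in(C^\infty(S)\otimes R_x)^\ev$ whose pullback along each $\Lambda$-point $f$ of $S$ is $[f^*\gamma]$. It is natural in $S$, and $\langle\gamma\gamma'\rangle=\langle\gamma\rangle\langle\gamma'\rangle$.
\end{lem}

\begin{proof}
Choose loops $\beta_1,\dots,\beta_r$ at $x$, over a common Grassmann algebra $\Lambda'$, whose coefficients span $R_x$. Since $Z(ab)=T(b\varepsilon a)$, the pairing $Z(ab)$ on $R_x$ is nondegenerate. So the even linear map
\[
\Phi\colon R_x\to(\Lambda')^r,\qquad a\mapsto\big((\id\otimes Z)((1\otimes a)[\beta_j])\big)_j
\]
is injective. Let $\Psi$ be an even left inverse, and set
\[
\langle\gamma\rangle=(\id\otimes\Psi)\big(Z(\gamma\beta_1),\dots,Z(\gamma\beta_r)\big),\qquad Z(\gamma\beta_j)\in C^\infty(S)\otimes\Lambda'.
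\]
Its pullback along $f$ is $(\id\otimes\Psi\Phi)[f^*\gamma]=[f^*\gamma]$. The remaining claims can be checked on $\Lambda$-points, where they are clear.
\end{proof}

A path of positive length has no inverse in $\sP(S)$. The integrality of $T$ on idempotents provides enough inverses in $\cC$.

\begin{lem}\label{lem:frames}
There is an open cover $\{U_i\}$ of $M$ with morphisms $p_i\colon x_0\to y$ and $q_i\colon y\to x_0$ in $\sP(U_i)$, where $y\colon U_i\to M$ is the inclusion, whose values at every point of $U_i$ are invertible in $\cC$.
\end{lem}

\begin{proof}
Choose a chart $\R^m$ around a point $x$. For $(u,v)\in\R\times\R^m$, consider the $\theta$-independent paths
\[
p=\big(x+tv,\,(u^2,0)\big),\qquad q=\big(x+(u^2-t)v,\,(u^2,0)\big)
\]
from $x$ to $y=x+u^2v$ and back. By Lemma~\ref{lem:smooth}, $\langle qp\rangle$ is a smooth $R_x$-valued function of $(u,v)$, and by (P1) it equals $1$ at $u=0$. So we can fix $u\ne0$ such that $qp$ is invertible in $R_x$ for all $|v|\le1$. Then $e=1_y-p(qp)^{-1}q$ is an idempotent of $R_y$, and
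\[
T(e)=T(1_y)-T(1_x)=0 .
\]
But $T(e)$ is the rank of $e$ in a faithful representation, so $e=0$. Thus $p$ is invertible in $\cC$, and hence so is $q$. This gives families of the required kind over the neighborhood $\{x+u^2v\mid |v|<1\}$, with $x$ in place of $x_0$.

Call two points equivalent if there are morphisms of $\sP(\pt)$ between them in both directions that are invertible in $\cC$. The equivalence classes are $G$-invariant, and we have just shown that they are open. Since $M/G$ is connected, there is only one class. Composing $p$ and $q$ with such morphisms between $x_0$ and $x$ finishes the proof.
\end{proof}

Finally, paths of purely odd length let us pass from ordinary base points to base points with nilpotent part.

\begin{lem}\label{lem:odd}
Every $\Lambda$-point $y$ of $M$ admits an isomorphism $j_y\colon y_\red\to y$ in $\sP(\Lambda)$.
\end{lem}

\begin{proof}
In a chart $\R^m$ we can write $y=y_\red+\sum_k\eta_k\psi_k$, where the $\eta_k$ are the generators of $\Lambda$ and the $\psi_k$ are odd vectors. Let $y_0=y_\red$ and $y_k=y_{k-1}+\eta_k\psi_k$. The path $(y_{k-1}+\theta\psi_k,(0,\eta_k))$ goes from $y_{k-1}$ to $y_k$. It is invertible by (P1), because $(0,-\eta_k)$ is inverse to $(0,\eta_k)$ in $\E^{1|1}$. Compose these paths.
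\end{proof}

\subsection{The bundle and its superconnection}

Let $E$ be the faithful $n$-dimensional representation of $R_{x_0}$ with trace $T$, and grade it by the action of $\varepsilon$. By \eqref{eq:parity}, the inclusion $R_{x_0}\subset\End(E)$ preserves the gradings, and $\sTr(a)=T(\varepsilon a)=Z(a)$.

For $y\in U_i(S)$, write $p_i(y)$ and $q_i(y)$ for the pullbacks of $p_i$ and $q_i$. The element $\langle q_i(y)p_i(y)\rangle$ is invertible, since it is pulled back from a pointwise invertible function on $U_i$. Given $\gamma\colon y\to z$ in $\sP(S)$ with $y\in U_i(S)$ and $z\in U_k(S)$, define
\[
H_{ki}(\gamma)=\langle q_k(z)p_k(z)\rangle^{-1}\,\langle q_k(z)\,\gamma\,p_i(y)\rangle\in(C^\infty(S)\otimes\End E)^\ev .
\]
This is natural in $S$. Closing up paths in this way follows the reconstruction of connections from holonomy in \cite{Barrett,SW}.

\begin{lem}\label{lem:H}
Whenever the terms are defined,
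\[
H_{lk}(\gamma')H_{ki}(\gamma)=H_{li}(\gamma'\gamma),\quad H_{ii}(\id)=1,\quad H_{ii}(\varepsilon)=\varepsilon,\quad \sTr H_{ii}(\gamma)=Z(\gamma),
\]
where $\gamma$ is a loop in the last identity.
\end{lem}

\begin{proof}
The second identity is clear. Since $U_i$ is an ordinary manifold, $\varepsilon$ commutes with $p_i$ by \eqref{eq:spinstat}, which gives the third.

It suffices to check the other two over $\Lambda$. Choose an isomorphism $j_y$ as in Lemma~\ref{lem:odd} for every object $y$, and put
\[
\hat p_i(y)=[j_y^{-1}p_i(y)],\qquad \hat q_i(y)=[q_i(y)j_y],\qquad \hat\gamma=[j_z^{-1}\gamma j_y].
\]
These are morphisms of $\Lambda\otimes\cC$ between ordinary points. By Lemma~\ref{lem:frames}, $\hat p_i(y)$ and $\hat q_i(y)$ are invertible modulo the nilpotent ideal of $\Lambda$, hence invertible. Therefore
\[
H_{ki}(\gamma)=\big(\hat q_k(z)\hat p_k(z)\big)^{-1}\hat q_k(z)\,\hat\gamma\,\hat p_i(y)=\hat p_k(z)^{-1}\,\hat\gamma\,\hat p_i(y),
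\]
and multiplicativity follows. For a loop $\gamma$ at $y$, cyclicity gives
\[
\sTr H_{ii}(\gamma)=(\id\otimes Z)(\hat\gamma)=Z(j_y^{-1}\gamma j_y)=Z(\gamma).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:reconstruct}
Every pseudocharacter of degree $n$ equals $Z(V,\A)$, on all broken super loops, for an equivariant superconnection of total rank $n$.
\end{prop}

\begin{proof}
\emph{The bundle.} The functions $c_{ki}=H_{ki}(\id)$ on $U_i\cap U_k$ are smooth, take values in even automorphisms of $E$, and satisfy the cocycle condition. They define a graded bundle $V$ with fiber $E$. By Lemma~\ref{lem:H}, the $H_{ki}$ glue to a functor $H(\gamma)\colon V_y\to V_z$ on $\sP(S)$. It is natural in $S$, it sends $\varepsilon$ to the grading operator, and $\sTr H(\gamma)=Z(\gamma)$ for loops. Applying $H$ to the tautological morphism $g\colon x\to g\cdot x$ over $S=G\times M$ gives a smooth even action of $G$ on $V$, by (P3). By naturality, $H(g)$ is this action for every $g\in G(S)$.

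\emph{The superconnection.} As in \cite{BE15,BE23}, we read off $\A$ from constant super paths. Over $S=\R^{0|1}\times\Pi TU_i$ there is a tautological path $(x+\theta\psi,(0,\lambda))$, where $\lambda$ is the coordinate on $\R^{0|1}$. It is the identity at $\lambda=0$. So its image under $H_{ii}$ is $1-\lambda A_i$, for a unique odd element $A_i\in\Omega^\bullet(U_i)\otimes\End E$. By (P2) and naturality,
\begin{equation}\label{eq:oddstep}
H_{ii}(X,(0,\lambda))=1-\lambda\,A_i(X)|_{(t,\theta)=0}
\end{equation}
for every $S$, every odd $\lambda$ and every $X$ with $X(0)\in U_i(S)$. On an overlap, Lemma~\ref{lem:H} gives
\[
1-\lambda A_k=(c_{ki}+\lambda\,dc_{ki})(1-\lambda A_i)\,c_{ki}^{-1},
\]
that is, $A_k=c_{ki}A_ic_{ki}^{-1}-dc_{ki}\,c_{ki}^{-1}$. So the operators $d+A_i$ glue to a superconnection $\A$. For $g\in G$, (P3) gives $H(g\cdot X,(0,\lambda))=g\,H(X,(0,\lambda))\,g^{-1}$. The same computation, with the matrix of $g$ in place of $c_{ki}$, shows that $\A$ is invariant.

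\emph{The transport.} It remains to prove that $H=\sPar$ on the generators $(X,L)$. Fix $X\colon S\times\R^{1|1}\to M$. Over $S\times\R^{1|1}_{>0}$, let $z=(t,\theta)$ be the tautological length, and put $Y(z)=H(X,z)$. For an additional odd parameter $\eta$, (P1) gives
\[
Y\big((0,\eta)z\big)=H\big(X\circ\tau_z,(0,\eta)\big)\,Y(z).
\]
In a trivialization, the left side is $Y+\eta DY$ by \eqref{eq:taylor}. The right side is $(1-\eta A(X))Y$ by \eqref{eq:oddstep}, because $\tau_z$ preserves $D$. Hence $\A_XY=0$. It follows that $Y_0=\sPar(X,z)^{-1}Y(z)$ is killed by $D$, so it is pulled back from $S$.

Now let $L=(\ell,\lambda)$ with $\ell_\red\ge0$, and consider $L_u=(\ell+u^2,\lambda)$ over $S\times\R$. By naturality,
\[
H(X,L_u)=\sPar(X,L_u)\,Y_0
\]
on the open set $u\ne0$. Both sides are smooth on $S\times\R$, so they also agree at $u=0$. The case $L=0$ shows that $Y_0=1$. Thus $H=\sPar$, and $Z=\sTr H=Z(V,\A)$.
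\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function is constructed in Proposition~\ref{prop:stack}. Part~(1) is Proposition~\ref{prop:BCh} together with \eqref{eq:bouquet}. Part~(2) is Proposition~\ref{prop:complete} in one direction and the additivity in Proposition~\ref{prop:functor} in the other. The equivalence in (3) is Example~\ref{ex:necessary} together with Proposition~\ref{prop:reconstruct}.

If two pseudocharacters extend the same function on $\sL(M\sq G)$, write them as $Z(V,\A)$ and $Z(W,\B)$. By (2) the composition factors agree, so by additivity the two class functions agree on all broken loops. This proves uniqueness. The final bijection follows by replacing $(V,\A)$ with the direct sum of its composition factors.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:K}]
We suppress superconnections from the notation, and write $Z^+$ for the restriction of $Z$ to periodic loops. By Theorem~\ref{thm:main}, $\cZ_G(M)$ consists of the functions $Z^+(V)$, and likewise for $M\times\R$. Put $\Pi V=\C^{0|1}\otimes V$. By multiplicativity, $Z(\Pi V)$ equals $-Z(V)$ on periodic loops and $Z(V)$ on antiperiodic loops. With Proposition~\ref{prop:functor}, this shows that $\cZ_G(M)$ is a ring.

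Suppose $Z^+(V)=Z^+(W)$. Then $Z(V\oplus\Pi W)=Z(W\oplus\Pi V)$ for both spin structures, so these two objects have the same composition factors. Since $G$ is compact, exact sequences of graded $G$-bundles split, and so $V^+\oplus W^-\cong W^+\oplus V^-$. Hence $Z^+(V)\mapsto[V^+]-[V^-]$ is well defined. It is a ring homomorphism, and it is surjective because invariant connections exist. Concordant elements have the same image, by homotopy invariance of $\K_G$.

Conversely, suppose that $Z^+(V)$ and $Z^+(W)$ have the same image. There is then a $G$-bundle $F$, which we equip with an invariant connection, such that the even and odd parts of
\[
N=V\oplus\Pi W\oplus F\oplus\Pi F
\]
are isomorphic $G$-bundles. The given superconnection on $N$ has $Z^+=Z^+(V)-Z^+(W)$. Using the same invariant connection on both parts gives a second superconnection, with $Z^+=0$. Linear interpolation defines an equivariant superconnection over $M\times\R$ that restricts to these two. Adding the pullback of $W$ gives a concordance from $Z^+(V)$ to $Z^+(W)$.
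\end{proof}

\begin{rmk}
Relation (P2) is what singles out superconnections, and it cannot be dropped from part~(3) of the theorem. Let $G$ be trivial and $M$ Riemannian of positive dimension. On the trivial line bundle, replace $A(X)$ by the odd function $\sum g_{ij}(X)\,DX^i\,\dot X^j$, where $g_{ij}$ is the metric. The resulting transport respects (P1), (P3) and (P4). Its value on an ordinary loop is $\exp(-\int|\dot x|^2dt)$. This depends on the parametrization, so it does not come from a superconnection of rank one, for which necessarily $\A_0=0$.
\end{rmk}

\appendix

\section{Pseudocharacters of algebras}\label{app}

Let $B$ be a unital associative $\C$-algebra, of any dimension, and let $T\colon B\to\C$ be linear with $T(ab)=T(ba)$. For a permutation $\pi$ of $\{0,\dots,n\}$, let $T_\pi(a_0,\dots,a_n)$ be the product of the numbers $T(a_{i_1}\cdots a_{i_r})$ over the cycles $(i_1\cdots i_r)$ of $\pi$, fixed points included. The \emph{Frobenius identity of degree $n$} is
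\begin{equation}\label{eq:frob}
\sum_\pi\sgn(\pi)\,T_\pi(a_0,\dots,a_n)=0\qquad\text{for all }a_0,\dots,a_n\in B .
\end{equation}
For $n=1$ it says that $T$ is multiplicative. In gauge theory these are the Mandelstam identities. The following result goes back to Frobenius, Procesi~\cite{Procesi} and Taylor~\cite{Taylor}; for this form of it see \cite[Proposition~1.27 and Theorem~2.12]{Chenevier}.

\begin{thm}\label{thm:pseudo}
The functional $T$ satisfies $T(1)=n$ and \eqref{eq:frob} if and only if it is the trace of an $n$-dimensional unital representation $\rho$ of $B$. One can take $\rho$ to be semisimple, and it is then unique up to isomorphism.
\end{thm}

The uniqueness says that two finite-dimensional $B$-modules with the same trace have the same composition factors. If $\rho$ is semisimple, then $\rho(B)$ is a product of matrix algebras, and $T$ is a combination of their traces with positive coefficients. Hence the kernel of $\rho$ is $\{a\mid T(ba)=0\text{ for all }b\in B\}$.

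\bibliographystyle{amsalpha}
\begin{thebibliography}{TWZ12}

\bibitem[Bar91]{Barrett} J.~W. Barrett, \emph{Holonomy and path structures in general relativity and Yang--Mills theory}, Internat. J. Theoret. Phys. 30 (1991), 1171--1215.

\bibitem[BGV92]{BGV} N. Berline, E. Getzler and M. Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.

\bibitem[BE15]{BE15} D. Berwick-Evans, \emph{Twisted equivariant differential K-theory from gauged supersymmetric mechanics}, arXiv:1510.07893.

\bibitem[BE23]{BE23} D. Berwick-Evans, \emph{The families analytic index for $1|1$-dimensional Euclidean field theories}, arXiv:2303.09207.

\bibitem[BEH16]{BEH} D. Berwick-Evans and F. Han, \emph{The equivariant Chern character as super holonomy on loop stacks}, arXiv:1610.02362.

\bibitem[Bis85]{Bismut} J.-M. Bismut, \emph{Index theorem and equivariant cohomology on the loop space}, Comm. Math. Phys. 98 (1985), 213--237.

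\bibitem[BG94]{BG} J. Block and E. Getzler, \emph{Equivariant cyclic homology and equivariant differential forms}, Ann. Sci. \'Ecole Norm. Sup. (4) 27 (1994), 493--527.

\bibitem[Che14]{Chenevier} G. Chenevier, \emph{The $p$-adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings}, Automorphic forms and Galois representations, Vol.~1, London Math. Soc. Lecture Note Ser. 414 (2014), 221--285.

\bibitem[DH26]{DH} G. Dai and F. Han, \emph{Elliptic Chern characters and elliptic Atiyah--Witten formula}, arXiv:2601.18126.

\bibitem[DM99]{DM} P. Deligne and J. Morgan, \emph{Notes on supersymmetry (following Joseph Bernstein)}, Quantum fields and strings: a course for mathematicians, Vol.~1, Amer. Math. Soc., 1999, 41--97.

\bibitem[DV93]{DV} M. Duflo and M. Vergne, \emph{Cohomologie \'equivariante et descente}, Ast\'erisque 215 (1993), 5--108.

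\bibitem[Dum08]{Dum08} F. Dumitrescu, \emph{Superconnections and parallel transport}, Pacific J. Math. 236 (2008), 307--332.

\bibitem[Dum10]{Dum10} F. Dumitrescu, \emph{$1|1$ parallel transport and connections}, arXiv:1011.5016.

\bibitem[Dum12]{Dum12} F. Dumitrescu, \emph{A geometric view of the Chern character}, arXiv:1202.2719.

\bibitem[FP19]{FP} R. Ferreiro P\'erez, \emph{Equivariant holonomy of $U(1)$-bundles}, arXiv:1905.02664.

\bibitem[Gil81]{Giles} R. Giles, \emph{Reconstruction of gauge potentials from Wilson loops}, Phys. Rev. D 24 (1981), 2160--2168.

\bibitem[Han07]{Han} F. Han, \emph{Supersymmetric QFT, super loop spaces and Bismut--Chern character}, arXiv:0711.3862.

\bibitem[IKO23]{IKO} M.~S. Im, M. Khovanov and V. Ostrik, \emph{Universal construction in monoidal and non-monoidal settings, the Brauer envelope, and pseudocharacters}, preprint, 2023.

\bibitem[Pro87]{Procesi} C. Procesi, \emph{A formal inverse to the Cayley--Hamilton theorem}, J. Algebra 107 (1987), 63--74.

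\bibitem[Qui85]{Quillen} D. Quillen, \emph{Superconnections and the Chern character}, Topology 24 (1985), 89--95.

\bibitem[SW09]{SW} U. Schreiber and K. Waldorf, \emph{Parallel transport and functors}, J. Homotopy Relat. Struct. 4 (2009), 187--244.

\bibitem[Sto17]{Stoffel} A. Stoffel, \emph{Dimensional reduction and the equivariant Chern character}, arXiv:1703.00314.

\bibitem[ST11]{ST} S. Stolz and P. Teichner, \emph{Supersymmetric field theories and generalized cohomology}, Mathematical foundations of quantum field theory and perturbative string theory, Proc. Sympos. Pure Math. 83 (2011), 279--340.

\bibitem[Tay91]{Taylor} R. Taylor, \emph{Galois representations associated to Siegel modular forms of low weight}, Duke Math. J. 63 (1991), 281--332.

\bibitem[TWZ12]{TWZ} T. Tradler, S.~O. Wilson and M. Zeinalian, \emph{Loop differential K-theory}, arXiv:1201.4593.

\end{thebibliography}

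\end{document}
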